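# Nearly Beltrami data for Navier–Stokes: a short proof with exponent one, and an obstruction below one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Zhou state that periodic data with $\|u_0\|_{BMO^{-1}}\le M$ and $\|\operatorname{curl}u_0-\lambda u_0\|_{BMO^{-2}}\le\varepsilon(b,M)\langle\lambda\rangle^{-b}$, $0<b<1$, generate global Navier–Stokes solutions. We prove this for $b\ge1$ by a single contraction argument. We do not prove it for $b<1$. In that range the original proof uses a false identity, and its key estimate fails. Moreover, the statement itself is false for every $b<1$ if a Type I backward discretely self-similar solution exists. Blowup of this kind has recently been announced.

## 1. Introduction

Consider
$$\partial_tU-\Delta U+\mathbb P\operatorname{div}(U\otimes U)=0,\qquad U(0)=u_0,$$
where $\mathbb P$ is the Leray projection. A *datum* is a real, $2\pi$-periodic, divergence-free field on $\mathbb R^3$ with mean zero. For $j=1,2$, the $BMO^{-j}$ norm $\|f\|_{-j}$ is the infimum of $\sum\|g_\alpha\|_{BMO}$ over all representations $f=\sum_{|\alpha|=j}\partial^\alpha g_\alpha$. Put $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$.

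**Statement DZ($b$).** *For every $M$ there is $\varepsilon=\varepsilon(b,M)>0$ such that, for every $\lambda\in\mathbb R$, every datum with*
$$\|u_0\|_{-1}\le M,\qquad \|\operatorname{curl}u_0-\lambda u_0\|_{-2}\le\varepsilon\langle\lambda\rangle^{-b}\tag{1}$$
*has a unique global solution.*

The solution class is specified in Section 2. The main theorem of Du and Zhou [DZ, Theorem 1.3] asserts DZ($b$) for $0<b<1$.

**This paper falls short of that assertion.** It proves a corrected theorem and shows why the missing range should not be expected to hold.

### Results

Fix a radial $\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ equal to $1$ near the unit sphere. Put $w=\chi(D/\lambda)u_0$, with $w=0$ if $\lambda=0$.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for every datum satisfying (1) with $\varepsilon=e^{-C(1+M^2)}$.*

*(a) If $b\ge1$, there is a global solution.*

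*(b) If $0\le b<1$, there is a solution for $0<t<\langle\lambda\rangle^{-2(1-b)}$. It is global if, in addition, $\|\mathbb P\operatorname{div}(w\otimes w)\|_{-1}\le\varepsilon\lambda^2$.*

*The solution is unique, and analytic in space and time for $t>0$. The same conclusions hold for $u_0+u_1$, where $u_1$ is any datum with $\|u_1\|_{-1}\le\varepsilon$.*

So the Du–Zhou theorem holds with $\varepsilon\langle\lambda\rangle^{b-1}$ in place of their constant, and what is lost is its independence of $\lambda$. Their application to the stability of Beltrami flows survives, with a radius independent of $\lambda$.

For $b<1$, condition (1) allows the solution to approximate any smooth state almost immediately.

**Theorem 2.** *Let $\mathcal V$ be a bounded subset of a finite-dimensional space of smooth data. There is a constant $C_{\mathcal V}$ with the following property. For all large $\lambda\in5\mathbb N$ and all $V\in\mathcal V$, there is a smooth datum $u_0$ with*
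$$\|u_0\|_{-1}\le C_{\mathcal V},\qquad \|\operatorname{curl}u_0-\lambda u_0\|_{-2}\le C_{\mathcal V}\lambda^{-1},$$
*whose classical solution exists on $[0,1/\lambda]$ and satisfies*
$$\|U(1/\lambda)-V\|_\infty\le C_{\mathcal V}\lambda^{-1/2}.$$
*For fixed $\lambda$, the map $V\mapsto u_0$ is continuous into $L^\infty$.*

For any $b<1$ and $\varepsilon>0$, these data satisfy (1) with $M=C_{\mathcal V}$ once $\lambda$ is large. Hence DZ($b$) for a single $b<1$ would make the data with global smooth solutions dense, in the uniform norm, among *all* smooth data. Theorem 2 also disproves the key estimate of [DZ]; see Section 5.

The last result uses the following hypothesis.

**(H)** There are $\mu>1$, an orthogonal matrix $O$, and a nonzero smooth mild Navier–Stokes solution $\Psi$ on $(-\infty,0)\times\mathbb R^3$ such that
$$\Psi(t,x)=\mu O^{-1}\Psi(\mu^2t,\mu Ox),\qquad |\Psi(t,x)|\le \frac{C}{|x|+\sqrt{-t}}.$$

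**Theorem 3.** *Assume (H). There is $C_*$ such that, for all large $\lambda\in5\mathbb N$, some smooth datum with*
$$\|u_0\|_{-1}\le C_*,\qquad\|\operatorname{curl}u_0-\lambda u_0\|_{-2}\le C_*/\lambda$$
*blows up in finite time. Thus, under (H), DZ($b$) holds if and only if $b\ge1$.*

Alpöge and Buckmaster have announced unforced Type I blowup through a backward discretely self-similar profile, as reported in [LR, §1.3]. I have not examined their manuscript, so (H) is kept as a hypothesis. Regardless of that announcement, Theorem 3 shows that any proof of the Du–Zhou theorem would exclude every profile as in (H). Theorems 1 and 2 are unconditional.

### Previous work and what is new

Koch and Tataru [KT] proved global existence for small data in $BMO^{-1}$. Lei, Lin and Zhou [LLZ] constructed large, nearly Beltrami solutions of finite energy. Chemin and Gallagher [CG] showed that it suffices for the first nonlinear iterate to be exponentially small in terms of the data. Ciampa and Lucà [CL] applied that criterion to localized Beltrami fields. I know of no proof of DZ($b$) other than the one proposed in [DZ].

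Theorem 1 follows the Chemin–Gallagher principle. The argument in [DZ] uses three time regimes, a bilinear Littlewood–Paley lemma, fractional heat estimates and an $H^1$ bootstrap. Here these are replaced by one contraction around $e^{-\lambda^2t}w$.

Theorem 2 combines the Beltrami waves of De Lellis and Székelyhidi [DS] with the high-to-low frequency transfer used in [BP, CP, P]. Palasek [P] reaches a prescribed shear flow and remarks that more general targets should be possible. What is new here is to reach whole families of arbitrary targets with curl defect $O(1/\lambda)$, and to deduce Theorem 3. That deduction uses the standard idea of shooting in finitely many unstable directions; see, for example, [MZ].

## 2. Standard tools

**Multipliers.** We use two facts about $BMO$ [St, Chapter IV].

- A smooth symbol with $|\partial^\alpha m(\xi)|\le C_\alpha\langle\xi\rangle^{-|\alpha|}$ gives operators $m(D/\lambda)$ bounded on $BMO$, uniformly in $\lambda>0$.
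- Convolution with a Schwartz function of integral zero maps $BMO$ to $L^\infty$.

By scaling, the second fact gives
$$\|n(D/\lambda)f\|_\infty\le C_n\lambda^j\|f\|_{-j}\qquad(n\in C_c^\infty,\ j=1,2).\tag{2}$$
On the torus, $\nabla\Delta^{-1}$ has an integrable kernel. So a bounded periodic field $f$ of mean zero can be written
$$f=\operatorname{div}F,\qquad\|F\|_\infty\le C\|f\|_\infty.\tag{3}$$

**The Koch–Tataru estimates.** For $0<T\le\infty$ let
$$\|G\|_{Y_T}=\sup_{t<T}t\|G(t)\|_\infty+\sup_{x,\ r^2<T}r^{-3}\int_0^{r^2}\!\!\int_{B(x,r)}|G|,\qquad \|v\|_{X_T}=\big\||v|^2\big\|_{Y_T}^{1/2},$$
$$\mathcal BG(t)=\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}G(s)\,ds.$$
The kernel of $e^{t\Delta}\mathbb P\operatorname{div}$ is bounded by $C(\sqrt t+|x|)^{-4}$, so its $L^1$ norm is at most $Ct^{-1/2}$. The linear estimates of [KT] are
$$\|e^{t\Delta}f\|_{X_T}\le C\|f\|_{-1},\qquad\|\mathcal BG\|_{X_T}\le C_0\|G\|_{Y_T}.\tag{4}$$
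The first is the Carleson characterization of $BMO$. The second is reproved in the appendix. Directly from the definitions, $\|u\otimes v\|_{Y_T}\le\|u\|_{X_T}\|v\|_{X_T}$, and
$$\|G\|_{Y_T}\le C\|g\|_{L^1(0,T)}\quad\text{if }\|G(t)\|_\infty\le g(t)\text{ and }g\text{ is nonincreasing}.\tag{5}$$

**Bounded data.** For any $u_0\in L^\infty(\mathbb R^3)$, divergence free or not, Picard iteration gives a unique local bounded solution $U(t)=S_tu_0$ of
$$U=e^{t\Delta}u_0-\mathcal B(U\otimes U).\tag{6}$$
It is smooth for $t>0$ and continues as long as it stays bounded; see [KNSS, §4]. If it exists on $[0,\tau]$, then $S_\tau$ is defined and smooth near $u_0$ in $L^\infty$, by the implicit function theorem. The flow respects periodicity, orthogonal changes of variables and the Navier–Stokes scaling.

**Solutions.** A *solution* on $(0,T)$ is a periodic solution of (6) that belongs to $X_{T'}$ for all $T'<T$ and satisfies
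$$\lim_{\tau\to0}\|U\|_{X_\tau}\le\frac1{4C_0}.$$
The local solution constructed in [DZ] is of this type. Some such restriction is needed, since uniqueness fails in the whole of $X_T$ [CP].

Two solutions with the same datum agree for a short time by (4). They agree afterwards by uniqueness of bounded solutions. In particular, for smooth data the solution is the classical one. Every solution is smooth for $t>0$, and smooth periodic solutions are analytic in space and time [FT]. The pressure is $(-\Delta)^{-1}\partial_i\partial_j(U_iU_j)$. So only existence remains to be proved in Theorem 1.

## 3. Proof of Theorem 1

**Lemma 4.** *Let $u_0\in BMO^{-1}$ be a datum. Let $W$ be a continuous periodic field with $\|W(t)\|_\infty\le g(t)$ on $(0,T)$, where $g$ is positive and nonincreasing and $\|g\|_1\|g\|_\infty\le K^2$. Put*
$$\mathcal R=e^{t\Delta}u_0-W-\mathcal B(W\otimes W),\qquad\Gamma=e^{C(1+K^2)},$$
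*with $C$ a large absolute constant. If $\|\mathcal R\|_{X_T}\le\Gamma^{-3}$, there is a solution on $(0,T)$ with $\|U-W\|_{X_T}\le2\Gamma\|\mathcal R\|_{X_T}$.*

*Proof.* For $U=W+v$, equation (6) reads
$$(I+\mathcal L)v=\mathcal R-\mathcal B(v\otimes v),\qquad \mathcal Lv=\mathcal B(W\otimes v+v\otimes W).$$
We first invert $I+\mathcal L$ in the norm $|v|_*=\sup_t\sqrt t\,\|v(t)\|_\infty$. For $h\ge0$, splitting the integral at $s=\|h\|_1/\|h\|_\infty$ gives
$$\int_0^ts^{-1/2}h(s)\,ds\le3(\|h\|_1\|h\|_\infty)^{1/2}.\tag{7}$$
The same bound holds with $(t-s)^{-1/2}$ in place of $s^{-1/2}$.

Let $\omega(t)=\exp(\gamma\int_0^tg)$. On $(0,t)$, the function $h(s)=g(s)\omega(s)/\omega(t)$ has $\|h\|_\infty\le\|g\|_\infty$ and $\|h\|_1\le1/\gamma$. Since $\sqrt t\le\sqrt s+\sqrt{t-s}$,
$$\frac{\sqrt t\,\|\mathcal Lv(t)\|_\infty}{\omega(t)}\le C\Big|\frac v\omega\Big|_*\int_0^t\Big(\frac1{\sqrt s}+\frac1{\sqrt{t-s}}\Big)h(s)\,ds\le6C\Big(\frac{\|g\|_\infty}\gamma\Big)^{1/2}\Big|\frac v\omega\Big|_*.$$
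Take $\gamma=(12C)^2\|g\|_\infty$. Then $\mathcal L$ has norm at most $1/2$ in the weighted norm, and $1\le\omega\le e^{C'K^2}$. Hence $|(I+\mathcal L)^{-1}f|_*\le2e^{C'K^2}|f|_*$.

Monotonicity of $g$ gives $tg(t)^2\le K^2$. With (7) and (4), this yields $\|\mathcal Lv\|_{X_T}\le CK|v|_*$. Therefore
$$(I+\mathcal L)^{-1}=I-\mathcal L(I+\mathcal L)^{-1}$$
has norm at most $\Gamma$ on $X_T$.

We may assume $\Gamma\ge\max(1,8C_0)$. By (4), the map $v\mapsto(I+\mathcal L)^{-1}(\mathcal R-\mathcal B(v\otimes v))$ is a contraction on the periodic fields in the ball of radius $2\Gamma\|\mathcal R\|_{X_T}$. This radius is at most $1/(4C_0)$. Since $W$ is bounded, $\|W\|_{X_\tau}\to0$ as $\tau\to0$, so $W+v$ is a solution. ∎

*Proof of Theorem 1.* The reflection $u_0(x)\mapsto-u_0(-x)$ changes the sign of $\lambda$, so assume $\lambda\ge0$. Put $d=\operatorname{curl}u_0-\lambda u_0$ and $\delta=\|d\|_{-2}$. Since $\operatorname{div}u_0=0$,
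$$(-\Delta-\lambda^2)u_0=(\operatorname{curl}+\lambda)d.\tag{8}$$
Suppose $\lambda>0$ and write $d=\sum\partial_j\partial_kg_{jk}$. Then (8) gives
$$u_0-w=\sum_{j,k}\partial_j\,m_k(D/\lambda)g_{jk},\qquad m_k(\xi)=\frac{1-\chi(\xi)}{|\xi|^2-1}\,(i\xi\times{}+1)\,i\xi_k.$$
The symbols $m_k$ are smooth of order zero, so
$$\|u_0-w\|_{-1}\le C\delta.\tag{9}$$
If $\lambda=0$, (9) follows from (8) in the same way: the symbol $|\xi|^{-2}$ may be smoothed near $0$, because $u_0$ is periodic with mean zero. Lemma 4 with $W=0$ then settles that case. From now on $\lambda>0$.

By (8), $(-\Delta-\lambda^2)w=\operatorname{div}H$, where $H=\nabla\Delta^{-1}(\operatorname{curl}+\lambda)\chi(D/\lambda)d$. By (2),
$$\|w\|_\infty\le CM\lambda,\qquad\|\operatorname{curl}w-\lambda w\|_\infty+\|H\|_\infty\le C\delta\lambda^2.$$
We apply Lemma 4 to the datum $u_0+u_1$ with
$$W=e^{-\lambda^2t}w,\qquad g=CM\lambda e^{-\lambda^2t},\qquad K=CM.$$
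Since $(\partial_t-\Delta)W=e^{-\lambda^2t}\mathbb P\operatorname{div}H$, the residual is
$$\mathcal R=e^{t\Delta}(u_0-w+u_1)-\mathcal B(e^{-\lambda^2t}H)-\mathcal B(W\otimes W).$$
By (4), (5) and (9), the first two terms have $X_\infty$ norm at most $C\varepsilon$. For the third, put
$$q=(\operatorname{curl}w-\lambda w)\times w=\operatorname{div}(w\otimes w)-\tfrac12\nabla|w|^2.$$
The first expression gives $\|q\|_\infty\le CM\delta\lambda^3$. The second shows that $q$ has mean zero and that $\mathbb Pq=\mathbb P\operatorname{div}(w\otimes w)$.

**(a)** Apply (3) to $q$, and then (4) and (5):
$$\|\mathcal B(W\otimes W)\|_{X_\infty}\le C\lambda^{-2}\|q\|_\infty\le CM\delta\lambda\le CM\varepsilon.$$
So $\|\mathcal R\|_{X_\infty}\le C(1+M)\varepsilon\le\Gamma^{-3}$, and Lemma 4 proves (a).

**(b)** Let $T=\langle\lambda\rangle^{-2(1-b)}$ and $\ell=\sqrt{T/\varepsilon}$, so that $\delta\lambda\ell\le\sqrt\varepsilon$. Write
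$$q=e^{\ell^2\Delta}q-\operatorname{div}\int_0^{\ell^2}\nabla e^{s\Delta}q\,ds.$$
The integral is bounded by $C\ell\|q\|_\infty$, and $\|e^{\ell^2\Delta}\mathbb Pq\|_\infty\le C\ell^{-1}\|w\|_\infty^2$. Hence
$$\|\mathcal B(W\otimes W)\|_{X_T}\le CM\delta\lambda\ell+CM^2\sqrt T/\ell\le C(M+M^2)\sqrt\varepsilon,$$
and Lemma 4 gives a solution on $(0,T)$.

Finally,
$$\mathcal B(W\otimes W)(t)=\int_0^te^{-2\lambda^2s}e^{(t-s)\Delta}\mathbb Pq\,ds$$
has $X_\infty$ norm at most $C\lambda^{-2}\|\mathbb Pq\|_{-1}$. For the integral part of the norm, use (4) and Minkowski's inequality. For the supremum part, use (4) and $\sqrt t\int_0^te^{-2\lambda^2s}(t-s)^{-1/2}ds\le C\lambda^{-2}$. Under the additional hypothesis in (b), Lemma 4 therefore applies with $T=\infty$. ∎

## 4. Proof of Theorem 2

A defect of size $1/\lambda$ lets the amplitude of a Beltrami wave vary on the scale of the torus. We choose the amplitudes so that the mean stress of the decaying waves produces $V$. All $O(\cdot)$ bounds in this section are in the supremum norm, uniformly for $V\in\mathcal V$.

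Call a field *oscillatory* if it is a sum of boundedly many terms $c(x)e^{i\lambda\zeta\cdot x}$, with $\zeta\in\frac15\mathbb Z^3\setminus\{0\}$ and $c$ periodic and uniformly bounded in $C^1$. We have
$$ce^{i\lambda\zeta\cdot x}=\operatorname{div}\Big(\frac{c\otimes\zeta}{i\lambda|\zeta|^2}e^{i\lambda\zeta\cdot x}\Big)+O(\lambda^{-1}).$$
Applying (3) to the remainder minus its mean shows that
$$\text{an oscillatory field equals its mean plus }\operatorname{div}O(\lambda^{-1}).\tag{10}$$

**The data.** Let $k$ range over the six unit vectors
$$e_1,\quad e_2,\quad e_3,\quad\tfrac15(3,4,0),\quad\tfrac15(0,3,4),\quad\tfrac15(4,0,3).$$
The matrices $k\otimes k$ form a basis of the symmetric matrices. The symmetric tensor $R=\nabla\Delta^{-1}V+(\nabla\Delta^{-1}V)^T$ has divergence $V$. Write $4R=\sum c_k(x)\,k\otimes k$. Fix a constant $\alpha\ge1+\sup_{V,k,x}|c_k(x)|$ and put $a_k=(\alpha+c_k)^{1/2}$. Then
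$$\operatorname{div}\sum_ka_k^2\,k\otimes k=4V.\tag{11}$$
In every $C^m$ norm, the $a_k$ are bounded and depend continuously on $V$.

Choose unit vectors $p_k\perp k$ and set
$$B_k(y)=p_k\cos(k\cdot y)-(k\times p_k)\sin(k\cdot y),\qquad Z(x,y)=\sum_ka_k(x)B_k(y).$$
Then $\operatorname{curl}B_k=B_k$. With $z(x)=Z(x,\lambda x)$, define
$$u_0=\operatorname{curl}z=\lambda z+r,\qquad r=\sum_k\nabla a_k(x)\times B_k(\lambda x).$$
This is a smooth datum depending continuously on $V$, and $\|u_0\|_{-1}\le C\|z\|_\infty\le C_{\mathcal V}$.

We have $\operatorname{curl}u_0-\lambda u_0=\operatorname{curl}r$, and $r$ is oscillatory. So (10) gives $\|\operatorname{curl}u_0-\lambda u_0\|_{-2}\le C_{\mathcal V}/\lambda$. Also, by (8),
$$(-\Delta-\lambda^2)u_0=\operatorname{curl}(\operatorname{curl}r+\lambda r)=\mathbb P\operatorname{div}O(\lambda).\tag{12}$$

**The stress.** Let $\Sigma=Z\otimes Z-\frac12|Z|^2I$. Since $\operatorname{curl}_yZ=Z$, we have $\operatorname{div}_y\Sigma=0$. No two of the $k$ are parallel, and $B_k\otimes B_k$ has mean $\frac12(I-k\otimes k)$. Hence the mean of $\Sigma$ in $y$ is $-\frac12\sum a_k^2\,k\otimes k$. By (11),
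$$\operatorname{div}[\Sigma(x,\lambda x)]=(\operatorname{div}_x\Sigma)(x,\lambda x)=-2V+\text{an oscillatory field}.$$
The oscillatory field has mean zero, because the other terms do. Using (10) and $u_0\otimes u_0=\lambda^2z\otimes z+O(\lambda)$, we obtain
$$\mathbb P\operatorname{div}(u_0\otimes u_0)=-2\lambda^2V+\mathbb P\operatorname{div}O(\lambda).\tag{13}$$

**The solution.** Put
$$W=e^{-\lambda^2t}u_0+(1-e^{-2\lambda^2t})V.$$
The term $2\lambda^2e^{-2\lambda^2t}V$ in $\partial_tW$ cancels the main term coming from (13). With (12), this gives
$$\partial_tW-\Delta W+\mathbb P\operatorname{div}(W\otimes W)=\mathbb P\operatorname{div}G,\qquad W(0)=u_0,$$
where
$$\|W(t)\|_\infty+\|G(t)\|_\infty\le g(t):=C_{\mathcal V}(\lambda e^{-\lambda^2t}+1).$$
Take $T=2/\lambda$. Then $\|g\|_1=O(1/\lambda)$ and $\|g\|_\infty=O(\lambda)$, so $K=O(1)$. By (4) and (5), the residual $\mathcal R=-\mathcal BG$ has $X_T$ norm $O(1/\lambda)$.

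For large $\lambda$, Lemma 4 gives a solution with $\|U-W\|_{X_T}=O(1/\lambda)$. At $t=1/\lambda$ this yields $U-W=O(\lambda^{-1/2})$, while $W-V=O(\lambda e^{-\lambda})$. ∎

## 5. The error in the original proof

In [DZ, §4.2], the computation of $u\times(\nabla\times u)$ applies to curl eigenfields the identity
$$(\operatorname{curl}f)\times h+f\times\operatorname{curl}h\overset{?}{=}\nabla(f\cdot h)+\operatorname{div}(f\otimes h+h\otimes f).$$
Take $f=(\cos x_3,-\sin x_3,0)$ and $h=(\sin x_3,\cos x_3,0)$. The left side is $2e_3$ and the right side is $0$. The correct identity is
$$(\operatorname{curl}f)\times h-f\times\operatorname{curl}h=\operatorname{div}(f\otimes h+h\otimes f)-\nabla(f\cdot h).$$
It produces the difference $\lambda_j-\lambda_k$ of two eigenvalues where [DZ] has their sum. The small factor $(\lambda_k-\lambda)/(\lambda_j+\lambda_k)$ used there is therefore unavailable.

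The resulting estimate is itself false. Step 2 of [DZ] concludes that
$$\|U(T_2)-e^{T_2\Delta}u_{2+}\|_\infty\le C\varepsilon^{2/(b+2)},\tag{14}$$
with $C$ independent of $\lambda$ and $\varepsilon$. Here $T_2\to1$ as $\lambda\to\infty$, and $u_{2+}$ is the $L^2$ projection of $u_0$ onto the curl eigenvalues in $(\lambda/2,2\lambda)$.

Apply Theorem 2 with $V=(\sin x_1)e_2$, for which $S_tV=e^{-t}V$. Fix $0<b<1$ and any small $\varepsilon>0$. The data satisfy (1) for large $\lambda$, with $M$ independent of $\varepsilon$. By continuous dependence, $U(T_2)\to e^{-1}V$ uniformly. Since $\|u_0\|_{L^2}=O(\lambda)$, we also have $e^{T_2\Delta}u_{2+}\to0$ uniformly. Thus (14) would give $e^{-1}\le C\varepsilon^{2/(b+2)}$ for every small $\varepsilon$, which is impossible.

## 6. Proof of Theorem 3

A single blowup solution may be unstable, so approximating it is not enough. We need a family whose blowup survives approximation.

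**Proposition 5.** *Assume (H). There are a closed finite-dimensional ball $\mathcal D$, an affine family $(V_\xi)_{\xi\in\mathcal D}$ of smooth data, and $\eta_0>0$ with the following property. If $\Phi$ is a continuous map from $\mathcal D$ into periodic $L^\infty$ fields and $\sup_\xi\|\Phi(\xi)-V_\xi\|_\infty\le\eta_0$, then the solution from some $\Phi(\xi)$ blows up in finite time.*

Theorem 3 follows at once. Apply Theorem 2 to $\mathcal V=\{V_\xi\}$, and let $\Phi(\xi)$ be the resulting state $U(1/\lambda)$. For large $\lambda$, this map satisfies the hypotheses of Proposition 5.

*Proof of Proposition 5.* By scaling, we may construct the family with any period $L$. Norms in this proof are those of $L^\infty(\mathbb R^3)$ and of operators on it. Constants may depend on $\Psi$ and $\mu$.

Put
$$\psi=\Psi(-1),\qquad\tau=1-\mu^{-2},\qquad(\Lambda f)(x)=\mu^{-1}Of(\mu^{-1}O^{-1}x),\qquad\mathcal F=\Lambda S_\tau.$$
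Then $\mathcal F(\psi)=\psi$ and $\mathcal F^n=\Lambda^nS_{1-\mu^{-2n}}$. Also $\psi\ne0$, by uniqueness and self-similarity. We will find a periodic field whose iterates under $\mathcal F$ approach $\psi$ on larger and larger cubes.

**Step 1: a locality estimate.** For a nonempty set $\Omega$, let $m(x)=(1+\operatorname{dist}(x,\Omega))^{1/2}$. Suppose that $y$ is bounded and satisfies $y=e^{t\Delta}v-\mathcal BG$ with $|G|\le C_1|y|$, up to some time at most $1$. Then
$$\|y(t)/m\|\le C(C_1)\,\|v/m\|.\tag{15}$$
Indeed, $m(x-x')\le m(x)(1+|x'|)^{1/2}$, and for $t\le1$
$$\int(\sqrt t+|x'|)^{-4}(1+|x'|)^{1/2}dx'\le Ct^{-1/2}.$$
Hence $\|y(t)/m\|\le C\|v/m\|+CC_1\int_0^t(t-s)^{-1/2}\|y(s)/m\|\,ds$. The singular Gronwall inequality gives (15).

**Step 2: the linearization.** For small $v$,
$$\mathcal F(\psi+v)=\psi+Av+O(\|v\|^2).$$
Here $Av=\Lambda y(\tau)$, where $y=e^{t\Delta}v-\mathcal BG$ and $G=\Psi(t-1)\otimes y+y\otimes\Psi(t-1)$. Write $A=A_0+A_1$ with $A_0=\Lambda e^{\tau\Delta}$, so that $\|A_0\|\le1/\mu$.

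Let $\mathcal C$ be the closed space of continuous divergence-free fields vanishing at infinity. We have $|G|\le C\|v\|/(1+|x|)$, and the kernel of $\mathcal B$ lies in $L^1((0,\tau)\times\mathbb R^3)$. So the fields $A_1v$ with $\|v\|\le1$ are equicontinuous and vanish uniformly at infinity. Thus $A_1:L^\infty\to\mathcal C$ is compact. Also, (15) with $\Omega=\{0\}$ and the decay of $\Psi$ give $\|A_11_{|x|>R}\|\le CR^{-1/2}$.

By compactness of $A_1$, the spectrum of $A$ outside the disc of radius $1/\mu$ consists of isolated eigenvalues of finite multiplicity. Let $P$ be the Riesz projection for the eigenvalues of modulus at least $1$. It is real and has finite-dimensional range $E$. With $A_E=A|_E$, the spectral radius of $A_E^{-1}$ is at most $1$, and that of $A(I-P)$ is less than $1$. We claim that
$$E\subset\mathcal C,\qquad\lim_{R\to\infty}\|P1_{|x|>R}\|=0.\tag{16}$$

Consider $N_n=A^n-A_0^n=\sum_{j<n}A^{n-1-j}A_1A_0^j$. It maps into $\mathcal C$, since $A$ preserves $\mathcal C$. The bound on $A_11_{|x|>R}$ and the decay of the heat kernel give $\|N_n1_{|x|>R}\|\to0$ as $R\to\infty$. Now
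$$P=A^nA_E^{-n}P=A_E^{-n}PA^n,\qquad\|A_0^n\|\,\|A_E^{-n}\|\to0.$$
So $P$ is the norm limit of both $N_nA_E^{-n}P$ and $A_E^{-n}PN_n$. This proves (16).

Put $p=\max(1,\|P\|)$. Choose $\rho<1$ larger than $\mu^{-1/2}$ and larger than the spectral radius of $A(I-P)$. Replace $\mu,O,\mathcal F,A,\rho$ by a common high power, which leaves $P$ unchanged. We may then assume
$$\mu^{-1/2}\le\rho<1,\qquad\rho\|A_E^{-1}\|\le\tfrac12,\qquad\|A(I-P)\|\le\frac\rho{18p}.\tag{17}$$

**Step 3: periodization.** Let $\Omega_n=(\mu O)^n[-L/2,L/2)^3$, a cube of side $L_n=\mu^nL$. Let $\Pi_nf$ be the periodic extension of $f|_{\Omega_n}$. Note that $\mathcal F$ takes $\Omega_n$-periodic fields to $\Omega_{n+1}$-periodic fields. We claim that, for small $\|v\|$ and large $L$, uniformly in $n$,
$$\mathcal F(\Pi_n(\psi+v))=\mathcal F(\psi+\Pi_nv)+O(L_n^{-1/2})\quad\text{on }\Omega_{n+1}.\tag{18}$$

The two data differ by $\Pi_n\psi-\psi$. This field is bounded, and it is $O(1/L_n)$ on $\frac32\Omega_n$ by the decay of $\psi$. So it is at most $CL_n^{-1/2}m$, with $m$ the weight for $\Omega_n$.

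Choose $C_2$ bounding both data and the solution from $\psi+\Pi_nv$ on $[0,\tau]$. As long as the periodic solution is bounded by $2C_2$, estimate (15) shows that the two solutions differ by $O(L_n^{-1/2})$ on $\Omega_n$. For large $L$, periodicity then improves the bound to $\frac32C_2$ everywhere. Hence the periodic solution exists on $[0,\tau]$, and (18) follows.

Define the continuous maps
$$\mathcal E_n(v)=1_{\Omega_{n+1}}\big[\mathcal F(\Pi_n(\psi+v))-\psi\big]-APv.$$
By (18),
$$\mathcal E_n(v)=1_{\Omega_{n+1}}A(I-P)\Pi_nv+1_{\Omega_{n+1}}AP(\Pi_n-I)v-1_{\Omega_{n+1}^c}APv+O(\|v\|^2+L_n^{-1/2}).$$
By (16), the second and third operators tend to zero in norm as $L\to\infty$, uniformly in $n$. Fix $\eta>0$ small. By (17), for all sufficiently large $L$,
$$\|\mathcal E_n(v)\|\le\frac\rho{6p}\|v\|+\frac\eta2\rho^{n+1}\qquad\text{whenever }\|v\|\le3p\eta.\tag{19}$$

**Step 4: the family.** Smooth, compactly supported, divergence-free fields are dense in $\mathcal C$. To see this, mollify $f\in\mathcal C$, and then cut off its vector potential $\int_0^1sf(sx)\times x\,ds$, which is $o(|x|)$.

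Let $\mathcal D=\{\xi\in E:\|\xi\|\le2p\eta\}$. Approximating $\psi$ and a basis of $E$ gives an affine family $f_\xi$ of such fields with $\|f_\xi-\psi-\xi\|\le\eta/2$ on $\mathcal D$. Take $L$ so large that (19) holds and all supports lie in the interior of $\Omega_0$. Put
$$V_\xi=\Pi_0f_\xi,\qquad\eta_0=\eta/2.$$
The fields $V_\xi$ are smooth, periodic and divergence free. They have mean zero, because compactly supported divergence-free fields have integral zero.

**Step 5: shooting.** Let $\Phi$ be as in the proposition. The set
$$\mathcal K=\{(\xi_n)_{n\ge0}:\xi_n\in E,\ \|\xi_n\|\le2p\eta\rho^n\}$$
is convex and compact in $\ell^\infty(E)$, and convergence in it is coordinatewise. Given a sequence in $\mathcal K$, define
$$y_0=(f_{\xi_0}-\psi-\xi_0)+(\Phi(\xi_0)-V_{\xi_0}),\qquad y_{n+1}=\mathcal E_n(\xi_n+y_n).$$
By (19) and induction, $\|y_n\|\le\eta\rho^n$. Each $y_n$ depends continuously on finitely many $\xi_j$. By (17), the map
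$$(\xi_n)\longmapsto(A_E^{-1}\xi_{n+1}-Py_n)$$
sends $\mathcal K$ continuously into itself. Schauder's theorem gives a fixed point.

At the fixed point, $v_n=\xi_n+y_n$ satisfies $v_{n+1}=APv_n+\mathcal E_n(v_n)$. By the definition of $\mathcal E_n$, the fields $U_n=\Pi_n(\psi+v_n)$ satisfy
$$U_0=\Phi(\xi_0),\qquad U_{n+1}=\mathcal F(U_n).$$
Since $v_n\to0$, we have $\|U_n\|\to\|\psi\|>0$. Therefore
$$\|S_{1-\mu^{-2n}}\Phi(\xi_0)\|=\mu^n\|U_n\|\longrightarrow\infty,$$
and the solution from $\Phi(\xi_0)$ blows up at time $1$. ∎

## Appendix: the second estimate in (4)

This is the estimate of [KT], proved by the energy argument that also appears in [DZ, §3]. By translation and scaling, assume $T>1$ and $\|G\|_{Y_T}\le1$. It suffices to bound $\mathcal BG$ at $(t,x)=(1,0)$ and in $L^2((0,1)\times B(0,1))$.

At $(1,0)$, the times $s>1/2$ contribute at most $C\int_{1/2}^1(1-s)^{-1/2}ds$. Covering space by unit balls, the times $s<1/2$ contribute at most $C\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}$. The same sum bounds $\mathcal B(1_{|x|>2}G)$ on $(0,1)\times B(0,1)$.

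For the remaining part, let $G'=1_{|x|\le2,\ s>\sigma}G$ and $h(t)=\int_0^te^{(t-s)\Delta}G'(s)\,ds$. The same splitting with the heat kernel, rescaled to time $t$, gives $|h|\le C$ for $t\le1$. The energy identity gives
$$\int_0^1\!\!\int|\nabla h|^2\le\int_0^1\!\!\int|h||G'|\le C.$$
Since $\mathcal BG'=\mathbb P\operatorname{div}h$ and $\mathbb P$ is bounded on $L^2$, letting $\sigma\to0$ finishes the proof. ∎
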